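# Complete large-time asymptotics for second grade fluids in ℝ³, without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulaud found the first asymptotic profile of three-dimensional second grade fluids, for vorticities that are small in a weighted $H^2$ space, with any rate $\theta<3/2$ in similarity variables. We prove, in the same scale of norms, an expansion to arbitrary order for sufficiently localized data. It holds for every global solution, of any size, unless the $H^3$ norm grows exponentially at rate at least $1/(3\alpha)$. We exclude such growth for data that are small in an unweighted critical norm, and for axisymmetric swirl-free data of any size. In particular, the rate $\theta=3/2$ is attained and is optimal. In the energy norm we obtain a two-term expansion with no growth or size condition. For flows with nonzero impulse, the best approximation by a Navier–Stokes flow has order exactly $t^{-7/4}$.

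## 1. Introduction

Fix $\alpha>0$ and put $A=1-\alpha\Delta$. The second grade fluid equations on $\mathbb R^3$, with unit viscosity, are
$$\partial_tAu-\Delta u+\operatorname{curl}(Au)\times u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0. \tag{1}$$
All data and solutions are real and divergence free. We write $\omega=\operatorname{curl}u$ and $q=A\omega$. The Biot–Savart operator is $K$, so $u=K\omega$. The Leray projector is $\mathbb P$, the heat kernel is $G_t$, and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. The $L^2$ norm is $\|\cdot\|$, and $\|f\|_{L^2(m)}=\|\langle x\rangle^mf\|$. The impulse is $b=\frac12\int x\times\omega_0\,dx$.

For $u_0\in H^3$ there is a unique maximal *strong solution* $u\in C([0,T^*);H^3)$. It is global if its $H^3$ norm stays bounded (see [1, 6] and Section 2).

### 1.1. Known results

Put $\tau=\log(t+T)$, $W(\tau,X)=(t+T)\,\omega(t,\sqrt{t+T}\,X)$ and $W_0=W(\log T)$. Coulaud [7] assumes $0<\theta<3/2$, $T\ge T_0(\alpha,\theta)$ and, for a small $\gamma_0$,
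$$\|W_0\|_{L^2(4)}^2+\|\nabla W_0\|^2+\tfrac\alpha T\|\Delta W_0\|^2+\tfrac{\alpha^2}{T^2}\||X|^4\Delta W_0\|^2\le\gamma_0\big(\tfrac32-\theta\big)^2. \tag{2}$$
He proves that the solution is global and that
$$\|(1-\alpha e^{-\tau}\Delta)(W-e^{-\tau}\Omega_1)\|_{L^2(4)}=O(e^{-\theta\tau}),\qquad \Omega_1=\operatorname{curl}(G_1b). \tag{3}$$
(The formula for $b$ printed in [7] omits a factor $T$.) The set of data allowed by (2) shrinks to zero as $\theta\to3/2$.

Cruz, Niche, Perusato and Rojas-Medar [8] characterize the $H^1$ decay rate for data that are small in $H^3$. When such data also lie in $H^4$, they bound the distance to the linear flow, at best by $O(t^{-5/4})$. The large-data result reviewed in [8], due to Nečasová and Penel, is the decay bound $\|u\|=O(t^{-1/4})$. Busuioc [2] proves global existence in bounded domains under $\alpha$-dependent smallness conditions on Sobolev norms up to $H^3$. Global existence for axisymmetric swirl-free flows is due to Busuioc and Ratiu [3].

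Higher-order expansions are known for the Navier–Stokes equations [4, 10, 11, 14]. Their proofs use parabolic smoothing, which (1) lacks. For (1) in $\mathbb R^3$, I know of no earlier second-order profile and no profile theorem for large solutions.

### 1.2. New results

Define
$$\|f\|_{m,t}=t^{-3/4}\|\langle x/\sqrt t\rangle^mf\|,$$
so that $\|F(\cdot/\sqrt t)\|_{m,t}=\|F\|_{L^2(m)}$. Let $\mathcal P_n$ be the space of finite sums
$$t^{-(n+3)/2}\sum_{l\ge0}(\log t)^lF_l(x/\sqrt t)$$
with divergence-free Schwartz fields $F_l$. The profiles $w_n\in\mathcal P_n$, $n\ge1$, will solve
$$(\partial_t-\Delta)w_n=\alpha\Delta\partial_tw_{n-2}-\sum_{j+k=n-1}\operatorname{curl}(w_j\times Kw_k)+\alpha\sum_{j+k=n-3}\operatorname{curl}(\Delta w_j\times Kw_k), \tag{H$_n$}$$
where $w_j=0$ for $j\le0$. The first two are
$$\hat w_1=i\xi\times b\;e^{-t|\xi|^2},\qquad \hat w_2=\Big(\xi\times M\xi-\frac12\int(x\cdot\xi)^2\omega_0\,dx\Big)e^{-t|\xi|^2}, \tag{4}$$
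where, with summation over repeated indices,
$$M=\int_0^\infty\!\!\int S(u)\,dx\,dt,\qquad S_{ij}(u)=u_iu_j+\alpha(\partial_ku_i\,\partial_ku_j-\partial_iu_k\,\partial_ju_k). \tag{5}$$

**Theorem 1 (complete expansion).** *Let $m\ge3$ be an integer, $u_0\in H^3$ and $A\omega_0\in L^2(m)$. Suppose that the strong solution is global and*
$$\liminf_{t\to\infty}\frac{\log(1+\|u(t)\|_{H^3})}{t}<\frac1{3\alpha}. \tag{G}$$
*Then there are unique $w_n\in\mathcal P_n$, $1\le n\le m-2$, such that*
$$\Big\|A\Big(\omega(t)-\sum_{n=1}^{m-2}w_n(t)\Big)\Big\|_{m,t}=o\big(t^{-m/2-3/4}\big).$$
*They solve* (H$_n$). *The profile $w_1$, and $w_2$ if $m\ge4$, are given by* (4)–(5).

The conclusion implies that $u$ is bounded in $H^3$. So (G) is necessary as well as sufficient.

**Theorem 2 (data for which (G) holds).** *Let $u_0\in H^3$. The strong solution is global and bounded in $H^3$ in each of the following cases.*

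*(a) $\|u_0\|_{\dot B^{1/2}_{2,\infty}}+\alpha\|u_0\|_{\dot B^{5/2}_{2,1}}\le c_0$, where $c_0>0$ is an absolute constant.*

*(b) $u_0$ is axisymmetric without swirl and $A\omega_0/r\in L^2$, where $r$ is the distance to the axis.*

Condition (a) is invariant under the scaling $(u_0,\alpha)\mapsto(\kappa u_0(\kappa\,\cdot),\alpha/\kappa^2)$ and involves no weight. By scaling and interpolation, its left side is at most
$$C\|W_0\|_{L^2(4)}+C(\alpha/T)\|\nabla W_0\|^{1/2}\|\Delta W_0\|^{1/2}.$$
Hence (2) implies (a) when $T\ge\alpha$ and $\gamma_0$ is small.

**Corollary.** *Under the hypotheses of Theorem 1 with $m=4$, put $\Omega_n=w_n(1)$. For every $T>0$,*
$$\big\|(1-\alpha e^{-\tau}\Delta)\big(W-e^{-\tau}\Omega_1-e^{-3\tau/2}\Omega_2\big)\big\|_{L^2(4)}=o(e^{-7\tau/4}).$$
*Thus* (3) *holds with $\theta=3/2$. If $\int|x|^2\omega_0\,dx\ne0$, it fails for every $\theta>3/2$.*

The last theorem needs neither (G) nor global regularity. Let $J_R$ be the Fourier projection onto $|\xi|\le R$. For $u_0\in H^1$ and $R\ge1$, let $u^R=J_Ru^R$ solve
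$$\partial_tAu^R-\Delta u^R+J_R\mathbb P\big(\operatorname{curl}(Au^R)\times u^R\big)=0,\qquad u^R(0)=J_Ru_0.$$
A *Galerkin limit* is a function $u$ such that, along some sequence $R\to\infty$, $u^R(t)\rightharpoonup u(t)$ in $H^1$ for all $t\ge0$. Section 2 shows that Galerkin limits always exist and coincide with the strong solution as long as the latter exists. In particular, every global strong solution is a Galerkin limit.

**Theorem 3 (arbitrary data).** *Let $u_0\in H^1$ and $\langle x\rangle^2\omega_0\in L^1$, and let $u$ be any Galerkin limit.*

*(a) There is a symmetric matrix $M$, given by* (5) *if $u$ is a global strong solution, such that the fields* (4) *satisfy*
$$\|u-Kw_1-Kw_2\|=o(t^{-5/4}),\qquad\|\omega-w_1-w_2\|=o(t^{-7/4}).$$

*(b) For some $t_0$, the Navier–Stokes system $\partial_tV-\Delta V+\mathbb P\operatorname{div}(V\otimes V)=0$ has a solution $V\in C([t_0,\infty);H^2)$ with $\|u-V\|_{H^1}=O(t^{-7/4})$. Conversely, every distributional solution $V$ that is weakly continuous in $L^2$ on some half-line satisfies*
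$$\limsup_{t\to\infty}t^{7/4}\|u(t)-V(t)\|\ge c\,\alpha|b|,$$
*with an absolute constant $c>0$.*

We do not prove global regularity for arbitrary data. After a possible blow-up, a Galerkin limit is not claimed to solve (1) without a defect term. Constants may depend on $\alpha$, $m$ and the solution unless they are called absolute.

The main new tool is the flux inequality of Lemma 4, which replaces parabolic smoothing.

## 2. Preliminaries

Put
$$\|f\|_\alpha^2=\langle Af,f\rangle,\qquad E=\|u\|_\alpha^2,\qquad L=-\Delta A^{-1}=\alpha^{-1}(1-A^{-1}).$$
The symbol of $L$ is $\lambda=\lambda(|\xi|)$, where $\lambda(N)=N^2/(1+\alpha N^2)$ increases to $1/\alpha$.

**The nonlinear term.** The form $\mathcal B(f,g,h)=\int(\operatorname{curl}Af\times g)\cdot h$ is antisymmetric in $(g,h)$. Hence strong solutions and the $u^R$ satisfy $E'=-2\|\nabla u\|^2$.

For divergence-free $f\in H^3$, the field $\operatorname{curl}Af\times f$ equals $f\cdot\nabla Af+(Af)_j\nabla f_j$ up to a gradient. By the product rule it also equals, up to a gradient,
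$$\mathcal N(f)_i=\partial_jS_{ij}(f)-\alpha\,\partial_j\partial_k(f_j\partial_kf_i). \tag{6}$$
For divergence-free $h\in H^3$, it follows that
$$|\mathcal B(f,f,h)|\le C\|f\|_\alpha^2\|\nabla h\|_\infty+\alpha\int|f||\nabla f||\nabla^2h|\le C_\alpha\|f\|_{H^1}^2\|h\|_{H^3}, \tag{7}$$
where the first constant is absolute.

**Transport.** We use the following standard consequence of the commutator lemma [9]. Let $u\in L^\infty_tW^{1,\infty}$ be divergence free, let $f,g\in L^\infty_tL^2$, and suppose $\partial_tf+u\cdot\nabla f=g$ on a bounded time interval. Then $f\in C_tL^2$ and $\frac d{dt}\|f\|^2=2\langle g,f\rangle$.

The curl of (1) is the damped transport equation
$$\partial_tq+u\cdot\nabla q+\alpha^{-1}q=q\cdot\nabla u+\alpha^{-1}\omega. \tag{8}$$
As in [2, 6], this gives
$$\tfrac d{dt}\|q\|+\alpha^{-1}\|q\|\le\|q\cdot\nabla u\|+\alpha^{-1}\|\omega\|. \tag{9}$$
Note that $\alpha\|\nabla^3u\|\le\|q\|$ and $\alpha\|\omega\|^2\le E(0)$. Therefore, if $\|\nabla u\|_\infty\le1/(2\alpha)$ on $[t_1,t_2]$, then on that interval
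$$\|q(t)\|\le\max\big(\|q(t_1)\|,\,2\sqrt{E(0)/\alpha}\big). \tag{10}$$

**Galerkin limits.** Each $u^R$ solves an ordinary differential equation in $J_RL^2$ and is global by the energy identity. The $u^R$ are bounded in $H^1$. By (7), $\partial_tAu^R$ is bounded in $H^{-3}$. The Arzelà–Ascoli theorem gives a Galerkin limit.

If $u$ is a strong solution and $d=u^R-u$, then $J_Rd=d+(1-J_R)u$. Antisymmetry gives
$$\tfrac12\tfrac d{dt}\|d\|_\alpha^2+\|\nabla d\|^2=\mathcal B(d,d,u)-\mathcal B\big(u^R,u^R,(1-J_R)u\big).$$
By (7) and Gronwall's lemma, $u^R\to u$ in $H^1$, locally uniformly on $[0,T^*)$.

This also recovers the local theory. Uniqueness follows from the convergence just proved. The $u^R$ satisfy (9), so for $u_0\in H^3$ they are bounded in $H^3$ for a time depending only on $\alpha$ and $\|u_0\|_{H^3}$. Their limit solves (1) on that interval, and it is continuous in $H^3$ by the transport property.

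## 3. The flux inequality

Fix a smooth, radial, radially nonincreasing function $\chi$ with $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. Let $\chi_N$ be the multiplier with symbol $\chi(\xi/N)$. Put
$$E_N=\langle Au,(1-\chi_N)u\rangle,\qquad\Lambda_N=\int_{|\xi|\le2N}|\xi||\hat u|\,d\xi.$$
Then $E_N$ is nonincreasing in $N$, and
$$\|(1-J_{2N})u\|_\alpha^2\le E_N\le\|(1-J_N)u\|_\alpha^2.$$
The Cauchy–Schwarz inequality gives, with absolute constants,
$$\Lambda_N\le CN^{5/2}E^{1/2},\qquad\Lambda_N-\Lambda_{N/4}\le\frac{CN^{5/2}}{(1+\alpha N^2)^{1/2}}\,E_{N/4}^{1/2}. \tag{11}$$

The next estimate is in the spirit of the locality of the Euler energy flux [5].

**Lemma 4.** *There is an absolute constant $C_0$ such that strong solutions and all $u^R$ satisfy, for every $N>0$,*
$$E_N'+2\lambda(N)E_N\le C_0\Lambda_NE_{N/4}.$$

*Proof.* Testing the equation with $(1-\chi_N)u$ gives $\frac12E_N'+\lambda(N)E_N\le\mathcal B(u,u,l)$, where $l=\chi_Nu$. Write
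$$a=J_{N/2}u,\qquad z=u-a,\qquad y=\chi_Nz,\qquad h=z-y.$$
Then $l=a+y$ and $u=l+h$. Also
$$(1+\alpha N^2)\|z\|^2\le4\|z\|_\alpha^2\le4E_{N/4}.$$
Products of two factors $a$ have spectrum in $|\xi|\le N$, while $h$ has spectrum in $|\xi|\ge N$. So $\mathcal B(a,h,a)=0$, and antisymmetry yields
$$\mathcal B(u,u,l)=\mathcal B(a,h,y)+\mathcal B(z,z,l)+\mathcal B(z,a,y).$$

The first term is at most $\|\operatorname{curl}Aa\|_\infty\|z\|^2\le C(1+\alpha N^2)\Lambda_N\|z\|^2$.

For the second, use the first inequality in (7), with $\|\nabla l\|_\infty\le\Lambda_N$, $\|\nabla^2l\|_\infty\le2N\Lambda_N$ and $N\|z\|\le2\|\nabla z\|$. This gives the bound $C\Lambda_N\|z\|_\alpha^2$.

The third term equals $\langle Az,y\cdot\nabla a\rangle-\langle Az,a\cdot\nabla y\rangle$. Since $y\cdot\nabla a$ has spectrum in $|\xi|\le3N$, the first pairing is at most $C(1+\alpha N^2)\Lambda_N\|z\|^2$. The operator $D_a=a\cdot\nabla$ is skew-adjoint, so
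$$\langle Az,a\cdot\nabla y\rangle=\tfrac12\langle z,(AD_a\chi_N-\chi_ND_aA)z\rangle.$$
Up to a constant, the operator in parentheses has Fourier kernel
$$i\eta\cdot\hat a(\xi-\eta)\,\big[(1+\alpha|\xi|^2)\chi(\eta/N)-(1+\alpha|\eta|^2)\chi(\xi/N)\big].$$
On its support, $|\xi|,|\eta|\le3N$. The bracket vanishes at $\xi=\eta$ and is therefore at most $C(1+\alpha N^2)|\xi-\eta|/N$. Thus the kernel is bounded by $C(1+\alpha N^2)|\xi-\eta||\hat a(\xi-\eta)|$. Young's inequality again gives $C(1+\alpha N^2)\Lambda_N\|z\|^2$. ∎

Suppose $\langle x\rangle\omega_0\in L^1$. Then $\hat\omega_0\in C^1$, and $\xi\cdot\hat\omega_0=0$ forces
$$\hat\omega_0(\xi)=i\xi\times b+o(|\xi|). \tag{12}$$
So $\hat u_0=i\xi\times\hat\omega_0/|\xi|^2$ is bounded. This applies in Theorems 1 and 3.

**Proposition 5.** *Let $u_0\in H^1$ with $\hat u_0$ bounded. The $u^R$, uniformly in $R$, and all Galerkin limits satisfy, for every $k\ge0$,*
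$$\|u(t)\|_{H^1}\le C(1+t)^{-3/4},\qquad\|(1-J_N)u(t)\|_{H^1}\le C_kt^{-3/4}(N^2t)^{-k}\quad(0<N\le1,\ t>0). \tag{13}$$
*For $t\ge1$ and every $j\ge0$, the field $\bar u=J_1u$ satisfies*
$$\|\nabla^j\bar u\|\le C_jt^{-3/4-j/2},\qquad\|\nabla^j\bar u\|_\infty\le C_jt^{-3/2-j/2}. \tag{14}$$

*Proof.* By weak lower semicontinuity, it suffices to prove (13) for $u=u^R$.

We first use Schonbek's Fourier splitting [12], as in [8]. By (6) and Duhamel's formula, $|\hat u(\xi,t)|\le C+C|\xi|\int_0^tE$ for $|\xi|\le1$. Also
$$E'\le-2\lambda(N)\big(E-\|J_Nu\|_\alpha^2\big).$$
Put $\sigma=t+1+\alpha$ and $N^2=(1+\alpha)/\sigma$. Then $\lambda(N)\ge1/\sigma$, and
$$(\sigma^2E)'\le C\sigma^{-1/2}+C\sigma^{-3/2}\Big(\int_0^tE\Big)^2.$$
Inserting $E\le E(0)$ gives $E\le C\sigma^{-1/2}$. Inserting this new bound gives $E\le C\sigma^{-3/2}$.

Now let $N\le1$. Integrating Lemma 4 over $[t/2,t]$ and using (11), we get
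$$E_N(t)\le Ct^{-3/2}e^{-cN^2t}+CN^{1/2}t^{-3/4}\sup_{[t/2,t]}E_{N/4}.$$
Since $N^{1/2}t^{-3/4}\le(N^2t)^{-3/4}$, induction on the integer $k\ge0$ gives $E_N(t)\le C_kt^{-3/2}(N^2t)^{-3k/4}$. This proves (13).

The first bound in (14) follows by summing (13) over the ball $|\xi|\le t^{-1/2}$ and the dyadic shells between $t^{-1/2}$ and $1$. The second follows from Agmon's inequality $\|f\|_\infty^2\le C\|\nabla f\|\|\nabla^2f\|$. ∎

**Proposition 6.** *Let $u$ be a global strong solution with $\hat u_0$ bounded, satisfying* (G). *Then $u$ is bounded in $H^3$, and*
$$\|u(t)\|_{W^{1,\infty}}\le C(1+t)^{-3/2}. \tag{15}$$

*Proof.* Choose $\kappa$ so that $\kappa/2$ lies strictly between the two sides of (G). Since $\frac32\kappa<1/\alpha$, we can choose $\sigma>3/2$ and $N_0$ with $\sigma\kappa<\lambda(N_0)$. Put $N_j=4^jN_0$ and $\ell=\kappa^{-1}\log4$. Then
$$e^{-2\lambda(N_0)\ell}<4^{-2\sigma}.$$
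For a small $\delta>0$, use (13) to choose $t_0$ with $E(t_0)\le\delta^2$. Put $t_j=t_0+j\ell$. We claim that
$$E_{N_j}(t)\le\delta^24^{-2\sigma j}\qquad(t\ge t_j).$$
This holds for $j=0$. Suppose it holds up to index $j$. By (11), for $t\ge t_j$,
$$\Lambda_{N_{j+1}}(t)\le C\delta+C\delta\sum_{i=0}^j4^{(3/2-\sigma)i}\le C_1\delta, \tag{16}$$
with $C_1$ independent of $j$ and $\delta$. Integrate Lemma 4 from $t_j$, using $E_{N_{j+1}}\le E_{N_j}$. For $t\ge t_{j+1}$ this gives
$$E_{N_{j+1}}(t)\le\delta^24^{-2\sigma j}\Big(e^{-2\lambda(N_0)\ell}+\frac{C_0C_1\delta}{2\lambda(N_0)}\Big).$$
Fix $\delta$ so that the parenthesis is at most $4^{-2\sigma}$ and $C_1\delta\le1/(4\alpha)$. The claim follows.

For $t\in[t_j,t_{j+1}]$ we have $N_{j+1}\ge N_0e^{\kappa(t-t_0)}$. Moreover $\int_{|\xi|>2N}|\xi||\hat u|\le CN^{-1/2}\|\nabla^3u\|$. So (16) implies
$$\|\nabla u(t)\|_\infty\le\frac1{4\alpha}+C_2e^{-\kappa t/2}\|q(t)\|\qquad(t\ge t_0). \tag{17}$$
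By (G), there is $t_*\ge t_0$ such that
$$C_2e^{-\kappa t_*/2}Q<\frac1{4\alpha},\qquad\text{where }Q=\max\big(\|q(t_*)\|,2\sqrt{E(0)/\alpha}\big).$$
Starting at $t_*$, as long as $\|\nabla u\|_\infty\le1/(2\alpha)$, (10) gives $\|q\|\le Q$. Then (17) gives $\|\nabla u\|_\infty<1/(2\alpha)$. By continuity, $\|q(t)\|\le Q$ for all $t\ge t_*$.

Finally, $\|u-\bar u\|_{W^{1,\infty}}\le C\|u-\bar u\|_{H^1}^{1/4}\|u\|_{H^3}^{3/4}$ decays faster than any power of $t$, by (13). Together with (14), this proves (15). ∎

## 4. Proof of Theorem 2

**(a)** Constants denoted by $C$ are absolute in this part. For $j\in\mathbb Z$ and $T<T^*$, put
$$N_j=\alpha^{-1/2}4^j,\qquad\mu_j=N_j^{1/2}(1+\alpha N_j^2)^{1/2},\qquad a_j(T)=\mu_j\sup_{[0,T]}E_{N_j}^{1/2},$$
$$X(T)=\sup_{j<0}a_j(T)+\sum_{j\ge0}a_j(T).$$
Note that $2\le\mu_j/\mu_{j-1}\le8$. Since $a_j(T)\le C_\alpha2^{-|j|}\sup_{[0,T]}\|u\|_{H^3}$, the function $X$ is finite and continuous.

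Let $d_i=N_i^{1/2}(1+\alpha N_i^2)\|(J_{N_{i+1}}-J_{N_i})u_0\|$. Then $a_j(0)\le C\sum_{i\ge j}2^{j-i}d_i$. Hence
$$X(0)\le C\Big(\sup_{i<0}d_i+\sum_{i\ge0}d_i\Big)\le Cc_0.$$
By (11), on $[0,T]$,
$$\Lambda_{N_j}\le C\sum_{i\le j}\lambda(N_i)a_{i-1}(T)\le C\lambda(N_j)X(T). \tag{18}$$
Here the terms with $i\le0$ are summed geometrically, using $\lambda(N_i)\simeq N_i^2$. The others are summed using the monotonicity of $\lambda$.

Lemma 4 and (18) give
$$\sup_{[0,T]}E_{N_j}\le E_{N_j}(0)+CX(T)\sup_{[0,T]}E_{N_{j-1}}.$$
Therefore $a_j(T)\le a_j(0)+CX(T)^{1/2}a_{j-1}(T)$, and so
$$X(T)\le X(0)+CX(T)^{3/2}.$$
For small $c_0$, continuity gives $X(T)\le Cc_0$ for all $T<T^*$. By (18), $\|\nabla u\|_\infty\le Cc_0/\alpha\le1/(2\alpha)$. Now (10) bounds the $H^3$ norm, and $T^*=\infty$.

**(b)** We use the quantity $q/r$, following [13, 3]. The symmetry is preserved by uniqueness, so $\omega$ and $q$ are azimuthal. Consequently
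$$q\cdot\nabla u=\frac{u^r}r\,q,\qquad\frac{|u^r|}r\le|\nabla u|,\qquad\frac{|\omega|}r\le|\nabla\omega|.$$
By (8), $q_\varepsilon=q/(r+\varepsilon)$ satisfies
$$(\partial_t+u\cdot\nabla+\alpha^{-1})q_\varepsilon=\frac\varepsilon{r+\varepsilon}\,\frac{u^r}r\,q_\varepsilon+\frac\omega{\alpha(r+\varepsilon)}.$$
Fix $T<T^*$. Gronwall's lemma bounds $\|q_\varepsilon\|$ on $[0,T]$ uniformly in $\varepsilon$, so $q/r\in L^\infty(0,T;L^2)$. By dominated convergence, the first term on the right then tends to zero in $L^1(0,T;L^2)$. Hence
$$\sup_{[0,T]}\|q/r\|\le\|q(0)/r\|+\sup_{[0,T]}\|\nabla\omega\|.$$
Let $Q=1+\sup_{[0,T]}\|q\|$. The energy bound, interpolation and Agmon's inequality give $\|\nabla\omega\|\le CQ^{1/2}$ and $\|u\|_\infty\le CQ^{1/4}$, with $C$ independent of $T$. Thus
$$\|q\cdot\nabla u\|\le\|u\|_\infty\|q/r\|\le CQ^{3/4}.$$
By (9), $Q\le CQ^{3/4}$. So $Q$ is bounded independently of $T$. ∎

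## 5. Proof of Theorem 3

### 5.1. The two-term expansion

We expand Duhamel's formula at low frequency, in the manner of [4, 10]. By (13), the measures $S(u^R)\,dx\,ds$ have total variation at most $C\int_I(1+s)^{-3/2}ds$ on each slab $\mathbb R^3\times I$. Along a subsequence they converge weak-* to a finite measure $\Sigma$, with values in the symmetric matrices and with the same bound. Put $M=\int d\Sigma$. For a global strong solution, the $H^1$ convergence in Section 2 gives $\Sigma=S(u)\,dx\,ds$.

For $|\xi|\le1$ we have, uniformly in $t$,
$$\hat\omega(\xi,t)=e^{-t\lambda}\hat\omega_0+\xi\times\Big(\int_{s\le t}e^{-(t-s)\lambda-ix\cdot\xi}\,d\Sigma(x,s)\Big)\xi+O(|\xi|^3). \tag{19}$$
Indeed, the corresponding formula for $u^R$ follows from (6) and $\int_0^\infty E\le C$, with a remainder uniform in $R$. It passes to the limit after testing against smooth functions of $\xi$ supported in the unit ball.

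For $|\xi|\le1$ and $0\le s\le t$,
$$|e^{-(t-s)\lambda}-e^{-t|\xi|^2}|\le(s|\xi|^2+\alpha t|\xi|^4)\,e^{-(t-s)\lambda}.$$
For $s=0$ this is $O(|\xi|^2)$. For $s\le t/2$ it is $O((1+s)/t)$. For $s\ge t/2$ the left side is trivially $O((1+s)/t)$. Hence the integral in (19) equals
$$e^{-t|\xi|^2}\int e^{-ix\cdot\xi}\,d\Sigma+O(t^{-1/2}).$$
The last integral tends to $M$ as $\xi\to0$. Also $\hat\omega_0\in C^2$, with linear part given by (12). It follows that
$$|\hat\omega-\hat w_1-\hat w_2|\le\delta(\xi)|\xi|^2e^{-t|\xi|^2}+C|\xi|^2\big(|\xi|+t^{-1/2}\big),$$
where $\delta$ is bounded and $\delta(\xi)\to0$ as $\xi\to0$.

Multiply by $|\xi|^{j-1}$, $j=0,1$, and take the $L^2$ norm over $|\xi|\le t^{-2/5}$. The first term is $o(t^{-5/4-j/2})$ by dominated convergence. The second is $O(t^{-7/5-2j/5})$, which is also $o(t^{-5/4-j/2})$. The region $|\xi|>t^{-2/5}$ contributes $O(t^{-k})$ for every $k$, by (13) and (4). This proves (a).

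### 5.2. The distance to Navier–Stokes flows

Put $v_1=Kw_1$ and $\bar u=J_1u$. By (6) and (13),
$$\partial_t\bar u+L\bar u+A^{-1}J_1\mathbb P\mathcal N(\bar u)=e,\qquad\|e(t)\|=O(t^{-k})\ \text{for all }k.$$
This holds first for $u^R$, uniformly in $R$. It passes to the limit because $J_1u^R(t)$ is bounded in every $H^k$ and converges locally uniformly with all derivatives.

Let $F=\partial_t\bar u-\Delta\bar u+\mathbb P\operatorname{div}(\bar u\otimes\bar u)$. Since $-\Delta-L=\alpha A^{-1}\Delta^2$,
$$F=\alpha A^{-1}\Delta^2\bar u+(1-A^{-1}J_1)\mathbb P\operatorname{div}(\bar u\otimes\bar u)-A^{-1}J_1\mathbb P\big(\mathcal N(\bar u)-\operatorname{div}(\bar u\otimes\bar u)\big)+e.$$
The symbol of $1-A^{-1}J_1$ is $O(|\xi|^2)$. So both quadratic terms are bounded in $L^2$ by
$$C\sum_{i=0}^3\|\nabla^i\bar u\|_\infty\|\nabla^{3-i}\bar u\|=O(t^{-15/4}).$$
Likewise $\|(A^{-1}-1)\Delta^2\bar u\|=O(t^{-15/4})$. By (a) and (14), $\|\bar u-v_1\|=O(t^{-5/4})$ and $\|\nabla^8(\bar u-v_1)\|=O(t^{-19/4})$. Interpolating between these, we obtain
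$$\|F-\alpha\Delta^2v_1\|=O(t^{-3}),\qquad\|F\|_{H^2}=O(t^{-11/4}). \tag{20}$$
The second bound uses that $F$ has spectrum in $|\xi|\le2$.

The field $V=\bar u+d$ solves the Navier–Stokes system exactly when
$$\partial_td-\Delta d=-F-\mathbb P\operatorname{div}H(d),\qquad H(d)=\bar u\otimes d+d\otimes\bar u+d\otimes d. \tag{21}$$
By (13), $u-\bar u$ is negligible in both assertions of (b).

*Lower bound.* We may assume $\|d\|=O(t^{-7/4})$, since otherwise the limsup is infinite. Then $\|H(d)\|_{L^1}=O(t^{-5/2})$. Apply $J_N$, with $N=t^{-1/2}$, to Duhamel's formula for (21) on $[t,2t]$. Since $\|J_N\mathbb P\operatorname{div}H\|\le CN^{5/2}\|H\|_{L^1}$, the nonlinear term contributes $O(t^{-11/4})$. As $v_1$ solves the heat equation, (20) gives
$$\|d(2t)\|+\|d(t)\|\ge\alpha t\|J_N\Delta^2v_1(2t)\|-O(t^{-2})=c_1\alpha|b|\,t^{-7/4}-O(t^{-2}).$$
Here $c_1>0$ is absolute, because $\hat v_1=\big(b-\xi(\xi\cdot b)/|\xi|^2\big)e^{-t|\xi|^2}$. The lower bound follows with $c=c_1/2$.

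*Upper bound.* We use a Lyapunov–Perron construction whose starting time depends on the frequency. For $t\ge t_0\ge1$, set
$$\widehat{\mathcal Tg}(\xi,t)=\int_{t_\xi}^te^{-(t-s)|\xi|^2}\hat g(\xi,s)\,ds,\qquad t_\xi=\max(t_0,|\xi|^{-2}).$$
Then $(\partial_t-\Delta)\mathcal Tg=g$. For $k=0,1$,
$$|\xi|^ke^{-(t-s)|\xi|^2}\le\begin{cases}C(t-s)^{-k/2}e^{-t/(2s)},&t_\xi\le s<t,\\ Cs^{-k/2},&t<s\le t_\xi.\end{cases}$$
This holds because $s|\xi|^2\ge1$ in the first case and $s|\xi|^2\le1$ in the second. For $a>1$, Minkowski's inequality gives
$$\|\mathcal T\nabla^kg(t)\|_{H^2}\le C_a\,t^{1-k/2-a}\sup_{s\ge t_0}s^a\|g(s)\|_{H^2},$$
with $C_a$ independent of $t_0$. The output is continuous in $H^2$, by the usual Duhamel formula from time $t_0$.

Consider the space of divergence-free $d\in C([t_0,\infty);H^2)$ with finite norm $\|d\|_*=\sup t^{7/4}\|d\|_{H^2}$. By (20), $\|\mathcal TF\|_*\le C$. Since $H^2$ is an algebra and $\|\bar u\|_{H^2}\le Ct^{-3/4}$, the case $k=1$, $a=5/2$ gives
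$$\|\mathcal T\mathbb P\operatorname{div}(H(d)-H(d'))\|_*\le Ct_0^{-1/4}(1+\|d\|_*+\|d'\|_*)\|d-d'\|_*.$$
For large $t_0$, the map $d\mapsto-\mathcal T(F+\mathbb P\operatorname{div}H(d))$ is therefore a contraction of a closed ball. Its fixed point solves (21). ∎

## 6. Proof of Theorem 1

Throughout this section $t\ge1$, $|f|_t=\|f\|_{m,t}$ and $\gamma=m/2+3/4$. Estimates containing $\varepsilon$ hold for every small $\varepsilon>0$. We use four elementary facts.

**(F1)** The norm $|f|_t$ is nonincreasing in $t$, and $|f|_t\simeq t^{-3/4}\sum_{j\le m}t^{-j/2}\|\nabla^j\hat f\|$.

**(F2)** The operators $A^{-1}$ and $A^{-1}\nabla$ are bounded for $|\cdot|_t$, uniformly in $t$. Indeed, their convolution kernels are integrable against $\langle x\rangle^m$.

**(F3)** If $0\ne w\in\mathcal P_n$, then for large $t$,
$$ct^{-(n+3)/2}\le t^{-3/4}\|w\|\le|w|_t\le Ct^{-(n+3)/2+\varepsilon}.$$
With (F2), this gives the uniqueness of the $w_n$, since $(n+3)/2<\gamma$ for $n\le m-2$.

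**(F4)** The operators $\partial_t$ and $\Delta$ map $\mathcal P_n$ into $\mathcal P_{n+2}$. If $w\in\mathcal P_j$ and $w'\in\mathcal P_k$, then $\operatorname{curl}(w\times Kw')\in\mathcal P_{j+k+3}$. This uses that $KF$ is bounded, with all its derivatives, when $F$ is Schwartz.

### 6.1. Linear tools

**Lemma 7.** *The map $\partial_t-\Delta:\mathcal P_n\to\mathcal P_{n+2}$ is onto.*

*Proof.* It suffices to treat $\hat g=t^{-n/2-1}(\log t)^l\hat F(\sqrt t\,\xi)$. Taylor expansion of $e^{|\eta|^2}\hat F(\eta)$ gives
$$\hat F(\eta)=\sum_{j\le n}P_j(\eta)e^{-|\eta|^2}+Z(\eta).$$
Here $P_j$ is a homogeneous polynomial of degree $j$, and $Z$ is Schwartz with $Z=O(|\eta|^{n+1})$. Each term is orthogonal to $\eta$.

For the term $P_j$, take $\hat w=a(t)P_j(\xi)e^{-t|\xi|^2}$ with $a'=t^{(j-n)/2-1}(\log t)^l$. There is such an $a$ equal to $t^{(j-n)/2}$ times a polynomial in $\log t$, and then $w\in\mathcal P_n$.

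For the term $Z$, use Duhamel's formula from time $0$. With $\eta=\sqrt t\,\xi$, it reads
$$\hat w=t^{-n/2}\int_0^1\sigma^{-n/2-1}(\log t+\log\sigma)^l\,e^{-(1-\sigma)|\eta|^2}Z(\sqrt\sigma\,\eta)\,d\sigma.$$
Every Schwartz seminorm of $e^{-(1-\sigma)|\eta|^2}Z(\sqrt\sigma\,\eta)$ is $O(\sigma^{(n+1)/2})$. For $\sigma\le1/2$ this follows from the Gaussian factor and the vanishing of $Z$ at $0$. For $\sigma\ge1/2$ it follows from the decay of $Z$. So the integral converges in the Schwartz space, and $w\in\mathcal P_n$. ∎

The next lemma adapts the semigroup estimate of Gallay and Wayne [11] to $L$, with the endpoint exponent.

**Lemma 8.** *Let $f\in L^2(m)$ have vanishing moments of all orders $\le m-2$. Then, for $1\le s\le t$,*
$$|e^{-(t-s)L}f|_t\le C(s/t)^\gamma|f|_s.$$
*For fixed $s$ and $f$, the left side is $o(t^{-\gamma})$.*

*Proof.* We have $|\nabla\lambda|\le2\lambda^{1/2}$, and all derivatives of $\lambda$ are bounded. Hence $|\nabla^ie^{-(t-s)\lambda}|\le Ct^{i/2}e^{-(t-s)\lambda/2}$. By (F1),
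$$|e^{-(t-s)L}f|_t\le Ct^{-3/4}\sum_{j\le m}t^{-j/2}\|e^{-(t-s)\lambda/2}\nabla^j\hat f\|.$$
This proves the bound for $t\le2s$.

For $t\ge2s$, use $e^{-(t-s)\lambda/2}\le e^{-ct}+e^{-ct|\xi|^2}$. The first term contributes at most $Ce^{-ct}|f|_s$. The second contributes at most
$$Ct^{-\gamma}\sum_{j\le m}\Big\|(t|\xi|^2)^{(m-j)/2}e^{-ct|\xi|^2}\,|\xi|^{j-m}\nabla^j\hat f\Big\|.$$
Now
$$\||\xi|^{j-m}\nabla^j\hat f\|\le C\|\nabla^m\hat f\|\le Cs^\gamma|f|_s.$$
For $j=m-1$, the first inequality is Hardy's inequality in $\mathbb R^3$. For smaller $j$ it follows successively from the one-dimensional Hardy inequality on rays, since $\nabla^j\hat f$ is continuous and vanishes at $0$. This gives the bound. Dominated convergence gives the last assertion. ∎

For $f\in L^2(m)$, let $\sum_{|\beta|\le m-2}c_\beta(f,t)(i\xi)^\beta$ be the Taylor polynomial of $e^{t|\xi|^2}\hat f$ at $0$. Put
$$\Pi_tf=\sum_{|\beta|\le m-2}c_\beta(f,t)\,\partial^\beta G_t.$$
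The moments of $f-\Pi_tf$ vanish up to order $m-2$. The Cauchy–Schwarz inequality and scaling give
$$|c_\beta(f,t)|\le Ct^{(|\beta|+3)/2}|f|_t,\qquad|\partial^\beta G_t|_t=C_\beta t^{-(|\beta|+3)/2}. \tag{22}$$
So $\Pi_t$ is uniformly bounded for $|\cdot|_t$. If $f$ is divergence free, then each sum $\sum_{|\beta|=n}c_\beta\partial^\beta G_t$ is divergence free, and the coefficient with $\beta=0$ vanishes.

### 6.2. Estimates for the error

Proposition 6 applies, so (15) holds.

First, $q$ is locally bounded in time with values in $L^2(m)$. Indeed, the weights $\phi_R=\min(\langle x\rangle,R)^m$ satisfy $|\nabla\phi_R|\le m\phi_R$ and $\phi_R(x)\le\phi_R(y)(1+|x-y|)^m$. The second property gives $\|\phi_R\omega\|\le C\|\phi_Rq\|$. So (8) yields $\frac d{dt}\|\phi_Rq\|\le C\|\phi_Rq\|$, uniformly in $R$, and we let $R\to\infty$.

Suppose $w_k\in\mathcal P_k$ solves (H$_k$) for $1\le k\le n$. Put $w=\sum_{k=1}^nw_k$ and
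$$g=\partial_tAw-\Delta w+\operatorname{curl}(Aw\times Kw).$$
By (F4), equation (H$_k$) says that the terms of $g$ lying in $\mathcal P_{k+2}$ cancel. Thus $g$ is a finite sum of elements of $\mathcal P_k$ with $k\ge n+3$, and
$$|g|_t=O\big(t^{-(n+6)/2+\varepsilon}\big). \tag{23}$$
For $n=0$ we take $w=g=0$.

The errors $\rho=\omega-w$ and $\zeta=A\rho$ satisfy
$$\partial_t\zeta+\alpha^{-1}(\zeta-\rho)+\operatorname{curl}(\zeta\times u)+\operatorname{curl}(Aw\times K\rho)=-g. \tag{24}$$
We have $\operatorname{curl}(Aw\times K\rho)=K\rho\cdot\nabla Aw-Aw\cdot\nabla K\rho$. Moreover $\|K\rho\|_{L^6}+\|\nabla K\rho\|\le C\|\rho\|$ and
$$\|\langle x/\sqrt t\rangle^m\nabla Aw\|_{L^3}+\|\langle x/\sqrt t\rangle^mAw\|_\infty\le Ct^{-2+\varepsilon}.$$
Therefore
$$|\operatorname{curl}(Aw\times K\rho)|_t\le Ct^{-3/2}|\rho|_t. \tag{25}$$
We now read (24) in two ways.

**As a damped transport equation for $\zeta$.** The weight $\phi=t^{-3/4}\langle x/\sqrt t\rangle^m$ satisfies $\partial_t\phi\le0$ and $|\nabla\phi|\le m\phi$. Write $\operatorname{curl}(\zeta\times u)=u\cdot\nabla\zeta-\zeta\cdot\nabla u$ and apply the transport identity to $\phi\zeta$. By (15) and (25),
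$$\tfrac d{dt}|\zeta|_t+(\alpha^{-1}-Ct^{-3/2})|\zeta|_t\le C|\rho|_t+|g|_t.$$
Hence
$$|\zeta(t)|_t\le Ce^{-t/\alpha}+C\int_1^te^{-(t-s)/\alpha}\big(|\rho(s)|_s+|g(s)|_s\big)\,ds. \tag{26}$$
In particular, any bound $O(t^{-a})$ or $o(t^{-a})$ for $|\rho|_t+|g|_t$ also holds for $|\zeta|_t$.

**As an equation for $\rho$.** Applying $A^{-1}$ to (24) gives
$$\partial_t\rho+L\rho=f_0:=-A^{-1}\big[\operatorname{curl}(\zeta\times u)+\operatorname{curl}(Aw\times K\rho)+g\big].$$
Put $f=f_0+\alpha A^{-1}\Delta^2\Pi_t\rho$. By (F2), (15), (22) and (25),
$$|f|_t\le Ct^{-3/2}|\zeta|_t+C|g|_t. \tag{27}$$
The same bound holds for $f_0$, so $\rho$ is locally Lipschitz in time with values in $L^2(m)$.

Write $c_\beta(t)=c_\beta(\rho(t),t)$ and $\rho^\perp=\rho-\Pi_t\rho$. Take Taylor polynomials in the identity
$$\partial_t\big(e^{t|\xi|^2}\hat\rho\big)=e^{t|\xi|^2}\Big(\hat f_0+\frac{\alpha|\xi|^4}{1+\alpha|\xi|^2}\hat\rho\Big).$$
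The part $\rho^\perp$ contributes nothing on the right, so $c_\beta'(t)=c_\beta(f(t),t)$. Since $G_t$ solves the heat equation and $\Delta+L=-\alpha A^{-1}\Delta^2$, it follows that
$$(\partial_t+L)\rho^\perp=(1-\Pi_t)f.$$
By (22) and Lemma 8,
$$|c_\beta'(t)|\le Ct^{(|\beta|+3)/2}|f|_t,\qquad|\rho^\perp(t)|_t\le Ct^{-\gamma}\Big(1+\int_1^ts^\gamma|f(s)|_s\,ds\Big). \tag{28}$$
If the last integral converges as $t\to\infty$, then $|\rho^\perp|_t=o(t^{-\gamma})$. This follows from the last assertion of Lemma 8 and dominated convergence in Duhamel's formula.

### 6.3. Induction on the order

**Start.** Take $n=0$, so $\rho=\omega$ and $\zeta=q$. Only coefficients with $|\beta|\ge1$ occur, and $\gamma>2$. So (22), (27) and (28) give
$$t^2|\omega(t)|_t\le C+C\int_1^ts^{-3/2}\,s^2|q(s)|_s\,ds.$$
Let $Y(t)=\sup_{1\le s\le t}s^2|q(s)|_s$. By (26), $Y(t)\le C+C\int_1^ts^{-3/2}Y(s)\,ds$. Gronwall's lemma gives $|q|_t=O(t^{-2})$.

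**Step.** Let $1\le n\le m-2$. Suppose that $w_1,\dots,w_{n-1}$ solve their equations (H$_k$) and that
$$\Big|A\Big(\omega-\sum_{k<n}w_k\Big)\Big|_t=O\big(t^{-(n+3)/2+\varepsilon}\big). \tag{29}$$
We have just proved this for $n=1$.

By Lemma 7, choose a solution $\tilde w_n\in\mathcal P_n$ of (H$_n$), with $\tilde w_1=0$. Apply Section 6.2 to $w=\sum_{k<n}w_k+\tilde w_n$. By (29), (F2) and (F3), both $|\zeta|_t$ and $|\rho|_t$ are $O(t^{-(n+3)/2+\varepsilon})$. Then (23), (27) and (28) give
$$|f|_t=O\big(t^{-(n+6)/2+\varepsilon}\big),\qquad c_\beta'=O\big(t^{(|\beta|-n-3)/2+\varepsilon}\big).$$
So $c_\beta$ has a limit $c_\beta^\infty$ when $|\beta|\le n$. For $|\beta|<n$ this limit is zero, by (22) and the bound on $|\rho|_t$. Define $c_\beta^\infty=0$ for $|\beta|>n$. In all cases, integration gives
$$c_\beta(t)-c_\beta^\infty=O\big(t^{(|\beta|-n-1)/2+\varepsilon}\big).$$
Set
$$w_n=\tilde w_n+\sum_{|\beta|=n}c_\beta^\infty\,\partial^\beta G_t.$$
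The added term is a divergence-free solution of the heat equation in $\mathcal P_n$. So $w_n\in\mathcal P_n$ solves (H$_n$). By (22),
$$\Big|\omega-\sum_{k\le n}w_k\Big|_t\le Ct^{-(n+4)/2+\varepsilon}+|\rho^\perp|_t.$$
There are two cases.

- If $n<m-2$, then $(n+4)/2<\gamma$. By (28), the right side is $O(t^{-(n+4)/2+\varepsilon})$.
- If $n=m-2$, then $(n+4)/2=\gamma+1/4$, and $s^\gamma|f|_s=O(s^{-5/4+\varepsilon})$ is integrable. So the right side is $o(t^{-\gamma})$.

Now apply (23) and (26) with $w=\sum_{k\le n}w_k$. They give the same bounds for $|A(\omega-w)|_t$. In the first case this is (29) for $n+1$. In the second it is the expansion of Theorem 1.

**The first two profiles.** By (12) and (19), whose proofs use only $\langle x\rangle\omega_0\in L^1$, we have $\hat\omega(\xi,t)=i\xi\times b+o(|\xi|)$ for each $t$. So at the step $n=1$ the coefficients with $|\beta|=1$ are constant, and $w_1$ is given by (4). If $m\ge4$, then $\langle x\rangle^2\omega_0\in L^1$. Theorem 3(a) and the lower bound in (F3) then identify $w_2$. ∎

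### 6.4. Proof of the Corollary

For $n=1,2$, formula (4) gives
$$\|A(w_n(t+T)-w_n(t))\|_{4,t}=O(t^{-3})=o(t^{-11/4}).$$
The norms $\|\cdot\|_{4,t}$ and $\|\cdot\|_{4,t+T}$ are uniformly equivalent for $t\ge1$. Multiplying the estimate of Theorem 1 by $t+T=e^\tau$ and changing variables gives the stated expansion.

Since $M$ is symmetric, $\Delta_\xi(\xi\times M\xi)=0$. The Laplacian of the polynomial in $\hat w_2$ is therefore $-\int|x|^2\omega_0\,dx$. If this vector is nonzero, then $\Omega_2\ne0$, and the left side of (3) is asymptotic to $\|\Omega_2\|_{L^2(4)}e^{-3\tau/2}$. This happens, for example, when $u_0$ is a small nonzero multiple of $\operatorname{curl}(G_1e_3)$. ∎
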